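\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gmax}{g_{\max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\est}{\widehat{O}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\alg}{Alg}
\DeclareMathOperator{\rev}{Rev}
\DeclareMathOperator{\poly}{poly}

\title{Robust Secretary Algorithms for Packing Integer Programs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online Packing Integer Programs (PIPs) with $n$ columns and $d$
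constraints in the Byzantine Secretary model, where an unknown subset of the
columns arrives at random times and an adversary schedules the others. Argue,
Gupta, Molinaro and Singla showed that polylogarithmic budgets suffice to get a
constant fraction of the optimum of the random columns, once the most valuable of
them is removed.

We give a short, self-contained proof of this theorem, for budgets
$O(\log(nd))$. The algorithm posts exponential prices, as in work of Ghuge, Singla
and Wang. The analysis rests on a leave-one-out inequality, and uses no regret
bound, concentration inequality or rounding. Together with a binary search, the
same inequality gives the high-probability guarantees of Argue et al.\ for smooth
instances, with smaller budgets.
\end{abstract}

\section{Introduction}

Many online allocation problems can be written as a \emph{packing integer program}
\[
  \max\{\ip{c}{x} \mid Ax\le b,\ x\in\{0,1\}^n\},\qquad A\in[0,1]^{d\times n},
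\]
in which each variable must be fixed as soon as its column is revealed. When the
budgets $b_j$ are large and the columns come in random order, nearly optimal
algorithms are known~\cite{KRTV14,AD15,GM16}. The \emph{Byzantine Secretary}
model~\cite{BGSZ20,KM20} tests whether such guarantees survive corruption. Its
\emph{green} columns arrive at independent uniform times, its \emph{red} columns
arrive when an adversary wishes, and the colors are hidden. The algorithm is
compared with the best solution made of green columns.

Argue, Gupta, Molinaro and Singla~\cite{AGMS22} gave the first constant-competitive
algorithm for PIPs in this model. Their proof uses the robust knapsack algorithm
of~\cite{BGSZ20} to reduce to ``smooth'' instances, runs one online learning
algorithm inside another, and proves a concentration inequality for sampling
without replacement. Ghuge, Singla and Wang~\cite{GSW25} later replaced online
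learning by exponential prices and reached a ratio of $1-\e$. They too use
concentration for sampling without replacement, because the current prices are
correlated with the current column. This leads to our question:
\begin{quote}
\emph{Can the correlation between prices and arrivals be handled by an elementary
argument?}
\end{quote}
We show that it can, and that the whole proof then takes about a page.

\subsection{Our Results}

\textbf{PIPs in the Byzantine Secretary Model.}
After scaling rows, all budgets equal $B:=\min_j b_j$. Let $\G$ be the set of green
columns and $\gmax$ its most valuable member. For a set $S$ of columns, $\OPT(S)$
denotes the optimum of the \emph{linear relaxation} restricted to $S$, which is at
least the integer optimum. All our algorithms output integral solutions that are
feasible in every scenario.

\begin{theorem}[Robust PIPs]\label{thm:main}
If $B\ge 2\log_2(32n^2d)$, there is an algorithm for PIPs in the Byzantine
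Secretary model with expected value at least $\OPT(\G\setminus\gmax)/64$.
\end{theorem}

(See \S\ref{sec:main} for the proof.) This implies the main theorem
of~\cite[Theorem~1.1]{AGMS22}, whose formal version (Lemma~2.2 and Theorem~2.3
there) asks for both $B\ge\poly(\log n)$ and $B\ge\Omega(\log d\cdot\log\log n)$.

\medskip\noindent\textbf{PIPs with a Rough Estimate.}
Given a polynomial estimate of the optimum, one can compete with all of $\G$. Let
$W$ be the optimum over the green columns of value at most $\OPT(\G)/B$. Call the
instance \emph{smooth} if $W\ge\OPT(\G)/2$. For $n\ge2$ put
$K:=\lceil\log_2(2\log_2 n)\rceil$.

\begin{theorem}[Robust PIPs with a Rough Estimate]\label{thm:est}
Suppose we are given a number $\est\in[\OPT(\G)/n,\ n\OPT(\G)]$.
\begin{itemize}
\item[(i)] If $B\ge 2\log_2(32n^2d)$, there is an algorithm with expected value at
least $\OPT(\G)/16$ on every instance.
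\item[(ii)] Let $1/\e\ge20$ be an integer, let $\delta\in(0,\frac12]$, and suppose
that
\begin{equation}\label{eq:B}
  B\ \ge\ C\Big(\frac K\e\log\frac K\delta+\frac1{\e^3}\log\frac{dK}{\e\delta}\Big)
\end{equation}
for a sufficiently large absolute constant $C$. There is an algorithm that, on
every smooth instance, gets value at least $(1-12\e)W$ with probability at least
$1-\delta$.
\end{itemize}
\end{theorem}

Part~(i) is a step in the proof of Theorem~\ref{thm:main}. Part~(ii), proved in
\S\ref{sec:smooth}, is not needed for Theorem~\ref{thm:main}. We include it because
it recovers the two formal statements behind~\cite[Theorem~1.2]{AGMS22}. With
$\e=1/20$ it gives their Theorem~2.3, which assumes
$B\ge\Omega(K\log(dK/\delta))$. With small $\e$ it gives their Theorem~5.1, where
$W\ge(1-\e)\OPT(\G)$ and $B\ge\Omega(\e^{-4}K\log(dK/(\e\delta)))$; moreover, the
loss in that theorem equal to the fraction of red columns disappears. We claim a
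doubly logarithmic dependence on $n$ only for smooth instances. The proof
in~\cite{AGMS22} has the same limitation, since it needs $B\ge\poly(\log n)$ for
the other instances.

\subsection{Our Techniques}

The price of a resource doubles with each unit consumed and halves every $1/B$
units of time. Let $P(t)$ be the sum of the prices at time $t$. Picking an item
raises $P$ by at most the value of that item, while $P$ decays at a rate
proportional to $BP$. Hence $B\int P$ is at most a constant times the sum of the
initial prices and the value collected. This holds for every input, so the red
items need no separate treatment.

It remains to show that the optimal green solution loses only $O(B\int P)$ to high
prices. This would be immediate if the prices were independent of the arrival time
of each green item. So we sell only during the second half of the horizon. With
probability $\frac12$ a given green item arrives in the first half, and then the
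prices are exactly those of the run without it. Therefore the prices without the
item are, in expectation, at most twice the true prices. These are also the prices
that the item faces when it does arrive in the second half. Losing this factor of
$2$ replaces the concentration arguments of~\cite{AGMS22,GSW25}. It also makes
smoothness unnecessary, since a bound in expectation does not need values to be
small.

\subsection{Further Related Work}

The closest earlier work is~\cite{GSW25}. Our price rule is a continuous-time
version of their Exponential Pricing. Also theirs are the observations that a
polynomial estimate of the optimum is enough to set the initial price, and that
prices exceed the optimum before a resource runs out. Lemma~\ref{lem:pay} plays the
role of their no-regret property against the zero price vector. Their theorem is
stronger than ours in other respects: it covers requests with many options, and
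gives ratio $1-\e$ with budgets $\widetilde\Omega(\e^{-2})$. Exponential prices for
online packing go back to~\cite{AAP93}.

The way we remove the estimate in \S\ref{sec:remove} comes
from~\cite{BGSZ20,AGMS22}. So does the use of short intervals in
\S\ref{sec:smooth}, and~\cite{AGMS22} use a different binary search for the
single-item problem. Lemma~\ref{lem:loo} is an elementary case of the intensity
formula for counting processes, and Lemma~\ref{lem:conc} uses the standard
exponential supermartingale of that theory~\cite{Bre81}; we prove both directly.
Leave-one-out prices have also been used for online LPs with i.i.d.\
columns~\cite{LY22,XGY24}. Our contribution is the analysis in \S\ref{sec:main},
built on Lemma~\ref{lem:loo}, and the use of a binary search in place of the
multi-scale experts algorithm of~\cite{AGMS22}. We do not revisit the prophet,
single-item or matroid results of that paper.

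\section{Byzantine Packing Integer Programs}\label{sec:main}

Item $i$ has a value $c_i\ge0$ and a size $a_i\in[0,1]^d$. The adversary fixes the
items, their colors, and the arrival times of the red items (with an order for
ties). Then each green item $i$ draws an independent uniform arrival time
$T_i\in[0,1]$. Almost surely it shares this time with no other item. The algorithm
knows $n$, $d$ and $B$, and sees the value, size and time of each arrival. The
benchmark is
\[
  \OPT(S)=\max\Big\{\sum_{i\in S}c_ix_i \ \Big|\ \sum_{i\in S}x_ia_i\le B\one,\
  x\in[0,1]^S\Big\}.
\]
We write $\OPT:=\OPT(\G)$.

\subsection{A Leave-One-Out Inequality}

Let $J\subseteq[0,1]$ be a finite union of intervals, of total length $|J|<1$. Call
a random function $h:J\to[0,\infty)$ \emph{$J$-predictable} if $h(t)$ is a
measurable function of $t$ and of the arrivals (items and their times) that occur
in $J$ strictly before $t$.

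\begin{lemma}[Leave One Out]\label{lem:loo}
If $h$ is $J$-predictable, then for every green item $i$,
\[
  \E\big[\one(T_i\in J)\,h(T_i)\big]\ \le\ \frac1{1-|J|}\ \E\int_J h(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $h'$ be what $h$ becomes when item $i$ is moved to a time outside $J$ and all
other items stay put. Then $h'$ is independent of $T_i$. If $T_i\in J$ then
$h(T_i)=h'(T_i)$, since only earlier arrivals matter. So the left-hand side equals
$\E\int_Jh'$. If $T_i\notin J$ then $h=h'$ on all of $J$. So
$\E\int_Jh\ge\Pr[T_i\notin J]\cdot\E\int_Jh'$.
\end{proof}

\subsection{Algorithm Given an Estimate}

The algorithm acts only during $J:=[\frac12,1]$. It keeps the total size $y$ of the
items it has picked.

\begin{algorithm}[H]
\caption{\textsc{Price}$(\est)$}\label{alg:price}
\begin{algorithmic}[1]
\State $L\gets\est/(16n)$ and $y\gets0$
\For{each item $(c,a)$, arriving at a time $t\in[\frac12,1]$}
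  \State $p_j\gets\frac Ld\cdot 2^{\,y_j-B(t-1/2)}$ for each $j\in[d]$
  \If{$c\ge\ip pa$ and $y+a\le B\one$}
    pick the item and set $y\gets y+a$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The formula in line~3 defines prices at all times in $J$. Let $p(t)$ be the price
vector at time $t$, before any arrival at that time, so that green item $i$ faces
$p(T_i)$. Let $P:=\sum_jp_j$, and let $\alg$ be the total value picked.

\begin{lemma}[Value Pays for Prices]\label{lem:pay}
In every scenario, $P\le L+\alg$ throughout the run, and
$B\ln2\int_JP(t)\,dt\le L+\alg$.
\end{lemma}

\begin{proof}
Initially $P=L$. Picking $(c,a)$ multiplies $p_j$ by $2^{a_j}\le1+a_j$, so it
raises $P$ by at most $\ip pa\le c$. The total rise is thus at most $\alg$, which
gives the first claim. Between picks, $P'=-(B\ln2)P$. Since $P$ stays nonnegative,
the total fall $B\ln2\int_JP$ is at most $L+\alg$.
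\end{proof}

\begin{lemma}[Value of Algorithm~\ref{alg:price}]\label{lem:value}
If $B\ge2\log_2(32n^2d)$ and $\est$ is a fixed number in $[\OPT/n,\ n\OPT]$, then
$\E[\alg]\ge\OPT/16$.
\end{lemma}

\begin{proof}
Let $x$ attain $\OPT$. We claim that in every scenario
\begin{equation}\label{eq:main}
  \sum_{i\in\G:\,T_i\in J}c_ix_i\ \le\ L+\alg+
  \sum_{i\in\G:\,T_i\in J}x_i\ip{p(T_i)}{a_i}.
\end{equation}

\emph{Case 1 (Some item does not fit).} At that moment $y_j>B-1$ for some $j$, and
so $p_j\ge\frac Ld\,2^{B/2-1}\ge16n^2L=n\est\ge\OPT$. By Lemma~\ref{lem:pay},
$L+\alg\ge\OPT$, which is at least the left-hand side.

\emph{Case 2 (Every item fits).} Each green item $i$ arriving in $J$ is either
picked, and contributes $c_i\ge c_ix_i$ to $\alg$, or has
$c_i<\ip{p(T_i)}{a_i}$. This proves~\eqref{eq:main}.

Now take expectations in~\eqref{eq:main}, applying Lemma~\ref{lem:loo} to each of
the $J$-predictable functions $\ip{p(t)}{a_i}$. Using $\sum_ix_ia_i\le B\one$ and
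then Lemma~\ref{lem:pay},
\[
  \frac{\OPT}2\ \le\ L+\E[\alg]+2B\ \E\int_JP(t)\,dt
  \ \le\ \Big(1+\frac2{\ln2}\Big)\big(L+\E[\alg]\big)\ \le\ 4\big(L+\E[\alg]\big).
\]
Since $L\le\OPT/16$, the lemma follows.
\end{proof}

This proves Theorem~\ref{thm:est}(i).

\subsection{Removing the Estimate}\label{sec:remove}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Toss a fair coin. On heads, pick one of the $n$ items uniformly at random. On
tails, let $M$ be the largest value seen during $[0,\frac12)$ (zero if there is
none), and run \textsc{Price}$(M)$. Both outcomes are feasible.

Write $\OPT':=\OPT(\G\setminus\gmax)$. If some item has value at least $n\OPT'$,
then heads alone contributes $\OPT'/2$ to the expectation. So assume there is no
such item. Condition on any arrival time of $\gmax$ in $[0,\frac12)$, and regard
$\gmax$ as red. This is an instance whose green set is $\G\setminus\gmax$. In it
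$M$ is a fixed number, because no green value exceeds $c_{\gmax}$. Also
\[
  \OPT'/n\ \le\ c_{\gmax}\ \le\ M\ \le\ n\OPT' .
\]
By Lemma~\ref{lem:value}, \textsc{Price}$(M)$ has conditional expected value at
least $\OPT'/16$. With probability $\frac14$ the coin shows tails and $\gmax$
arrives in $[0,\frac12)$, so the overall expectation is at least $\OPT'/64$.
\end{proof}

\section{Refined Approximation for Smooth Instances}\label{sec:smooth}

In this section we prove Theorem~\ref{thm:est}(ii). We first sharpen the estimate
by a binary search during $[0,\e)$. We then run Algorithm~\ref{alg:price} on short
intervals, with base $1+\e$ in place of $2$.

Assume $\OPT>0$. Let $S$ be the set of green items of value at most
$\mu:=\OPT/B$, and let $x$ attain $W=\OPT(S)$. Smoothness gives $W/\mu\ge B/2$. The
only outside result we use is the Chernoff bound~\cite{DP09}: if $X$ is a sum of
independent random variables with values in $[0,\mu]$, then for $r>0$,
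\begin{equation}\label{eq:chernoff}
  \Pr[X\le\E X-r]\ \le\ \exp\big(-r^2/(2\mu\,\E X)\big).
\end{equation}

\subsection{Sharpening the Estimate}

Split $[0,\e)$ into $K$ intervals of length $\ell:=\e/K$. The candidate estimates
are $\Lambda_k:=2^k\est/n$ for $0\le k\le2^K$. By the choice of $K$, we have
$\Lambda_0\le\OPT\le\Lambda_{2^K}$.

\begin{algorithm}[H]
\caption{\textsc{Sharpen}$(\est)$}\label{alg:search}
\begin{algorithmic}[1]
\State $u\gets0$ and $v\gets2^K$
\For{each of the $K$ intervals}
  \State $k\gets(u+v)/2$
  \State pick every item with $c\ge\frac{\Lambda_k}{\ell B}\|a\|_\infty$, until the
  value picked in this interval reaches $\Lambda_k$
  \State \textbf{if} it reached $\Lambda_k$ \textbf{then} $u\gets k$
  \textbf{else} $v\gets k$
\EndFor
\State \Return $\Lambda:=\Lambda_u$
\end{algorithmic}
\end{algorithm}

Red items may cause an overestimate, but only by handing us that much value.

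\begin{lemma}[Guarantee of Algorithm~\ref{alg:search}]\label{lem:search}
The algorithm uses at most $2\e B$ of each resource. If $\Lambda>\OPT$, then it has
picked value more than $\OPT$. With probability at least $1-\delta/3$, we have
$\Lambda\ge\e\OPT/(16dK)$.
\end{lemma}

\begin{proof}
In each interval, the picks before the last have total value below $\Lambda_k$, so
their norms $\|a\|_\infty$ sum to at most $\ell B$. The interval therefore uses at
most $\ell B+1\le2\ell B$ of each resource. If $\Lambda>\OPT$ then $u>0$, so value
at least $\Lambda$ was picked in some interval.

Call $i\in S$ \emph{dense} if $c_i\ge\frac W{2dB}\|a_i\|_\infty$. Since
$\sum_ix_i\|a_i\|_\infty\le dB$, the dense items carry at least half of
$W=\sum_ic_ix_i$. By~\eqref{eq:chernoff}, the dense items arriving in a given
interval have $\sum c_ix_i\ge\ell W/4$, except with probability
$e^{-\ell W/(16\mu)}\le e^{-\ell B/32}\le\delta/(3K)$. Suppose this holds in all
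$K$ intervals. Whenever $\Lambda_k\le\ell W/(4d)$, all dense items meet the
threshold in line~4, and so $\Lambda_k$ is reached. At the end $v=u+1$, and
$\Lambda_v=2\Lambda$ either was not reached or is the top candidate. In both cases
$2\Lambda\ge\ell W/(4d)\ge\e\OPT/(8dK)$.
\end{proof}

\subsection{Modified Version of Algorithm~\ref{alg:price}}

Split $[\e,1-2\e)$ into intervals of length $\e$, and put $L:=\e^3\Lambda$. At the
start of each such interval $I=[s,s+\e)$, reset $y$ to $0$. During $I$, use the
prices
\[
  p_j=\tfrac Ld\,(1+\e)^{\,y_j-B(t-s)},
\]
and pick $(c,a)$ if $c\ge\ip pa$ and $y+a\le(1+\e)\e B\one$. Including the search,
the total use of each resource is at most $2\e B+(1-3\e)(1+\e)B\le B$.

Fix an interval $I$. Let $\alg_I$ be the value picked in $I$, and let
$\rev_I\le\alg_I$ be the sum of the prices $\ip pa$ of those picks. Since
$(1+\e)^{a_j}\le1+\e a_j$ and $\ln(1+\e)\ge\e/(1+\e)$, the proof of
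Lemma~\ref{lem:pay} gives
\begin{equation}\label{eq:pay}
  P\le L+\e\rev_I\ \text{ throughout }I,\qquad
  B\int_IP(t)\,dt\le(1+\e)\big(\rev_I+L/\e\big).
\end{equation}
For $i\in S$ define $f_i(t):=x_i\min\{c_i,\ip{p(t)}{a_i}\}\in[0,\mu]$, so that
$\sum_if_i(t)\le BP(t)$. Put
\[
  W_I:=\sum_{i\in S:\,T_i\in I}c_ix_i,\qquad
  Q_I:=\sum_{i\in S:\,T_i\in I}f_i(T_i),\qquad
  \lambda:=\frac{1+\e}{1-2\e}.
\]
To bound $Q_I$ with high probability, we apply Lemma~\ref{lem:loo} to an
exponential.

\begin{lemma}\label{lem:conc}
With probability at least $1-\e\delta/3$, we have
$Q_I\le\lambda B\int_IP(t)\,dt+\e^2\OPT$.
\end{lemma}

\begin{proof}
Let $\theta:=\e/\mu$, and for $s\le t\le s+\e$ let
\[
  Z(t):=\exp\Big(\theta\sum_{i\in S:\,s\le T_i<t}f_i(T_i)
  -\theta\lambda\int_s^t\sum_{i\in S}f_i\Big).
\]
We have $Z(s)=1$. Since $e^z-1\le(1+\e)z$ for $z\in[0,\e]$, the jump of $Z$ at
$T_i$ is at most $(1+\e)\theta Z(T_i)f_i(T_i)$. Between arrivals,
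$Z'=-\theta\lambda Z\sum_if_i$. Hence
\[
  Z(s+\e)\ \le\ 1+\theta\sum_{i\in S}
  \Big[(1+\e)\,\one(T_i\in I)\,Z(T_i)f_i(T_i)-\lambda\int_IZf_i\Big].
\]
Take $J:=[0,\e)\cup I$, so $|J|=2\e$. The function $Zf_i$, extended by zero to
$[0,\e)$, is bounded. It is $J$-predictable, because $L$ depends only on the
arrivals in $[0,\e)$ and $y$ was reset at time $s$. By Lemma~\ref{lem:loo}, each
bracket has expectation at most $0$, so $\E Z(s+\e)\le1$. By Markov's inequality,
with probability at least $1-\e\delta/3$,
\[
  Q_I\ \le\ \lambda\int_I\sum_if_i+\frac\mu\e\ln\frac3{\e\delta}.
\]
The last term is at most $\e^2\OPT$ by~\eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}(ii)]
The sum $\sum_IW_I$ has mean $(1-3\e)W$. By~\eqref{eq:chernoff}, it is at least
$(1-4\e)W$ except with probability $e^{-\e^2B/4}\le\delta/3$. With probability at
least $1-\delta$, this event holds together with those of Lemma~\ref{lem:search}
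and of Lemma~\ref{lem:conc} for every $I$. Fix such a scenario. We may assume
$\Lambda\le\OPT$, as otherwise the search has already picked enough value. We claim
that for each $I$,
\begin{equation}\label{eq:interval}
  W_I\ \le\ (1+\e)\lambda\,\big(\alg_I+L/\e\big)+\e^2\OPT .
\end{equation}

\emph{Case 1 (Some item does not fit).} At that moment $y_j>(1+\e)\e B-1$ for some
$j$. By Lemma~\ref{lem:search} and~\eqref{eq:B},
\[
  p_j\ \ge\ \frac{\e^4\OPT}{16d^2K}\,(1+\e)^{\e^2B-1}\ \ge\ \OPT .
\]
So~\eqref{eq:pay} gives $W_I\le\OPT\le L+\e\alg_I$, which
implies~\eqref{eq:interval}.

\emph{Case 2 (Every item fits).} The items picked in $I$ are exactly those worth at
least their price, so
\[
  W_I-Q_I=\sum_{i\in S:\,T_i\in I}x_i\big(c_i-\ip{p(T_i)}{a_i}\big)^+
  \ \le\ \alg_I-\rev_I .
\]
By Lemma~\ref{lem:conc} and~\eqref{eq:pay},
$Q_I\le(1+\e)\lambda(\rev_I+L/\e)+\e^2\OPT$. Adding the two bounds
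gives~\eqref{eq:interval}, since $\alg_I\ge\rev_I$ and $(1+\e)\lambda\ge1$.

Sum~\eqref{eq:interval} over the fewer than $1/\e$ intervals, and use
$L/\e\le\e^2\OPT\le2\e^2W$. This yields
\[
  (1-4\e)W\ \le\ (1+\e)\lambda\Big(\sum_I\alg_I+2\e W\Big)+2\e W .
\]
As $1/((1+\e)\lambda)\ge1-4\e$, we conclude that
$\sum_I\alg_I\ge(1-6\e)(1-4\e)W-2\e W\ge(1-12\e)W$.
\end{proof}

{\small
\begin{thebibliography}{AGMS22}

\bibitem[AAP93]{AAP93}
B.~Awerbuch, Y.~Azar, and S.~Plotkin.
Throughput-competitive on-line routing. In \emph{FOCS}, 1993.

\bibitem[AD15]{AD15}
S.~Agrawal and N.~R. Devanur.
Fast algorithms for online stochastic convex programming. In \emph{SODA}, 2015.

\bibitem[AGMS22]{AGMS22}
C.~J. Argue, A.~Gupta, M.~Molinaro, and S.~Singla.
Robust secretary and prophet algorithms for packing integer programs.
In \emph{SODA}, 2022. Theorem numbers refer to arXiv:2112.12920.

\bibitem[BGSZ20]{BGSZ20}
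D.~Bradac, A.~Gupta, S.~Singla, and G.~Zuzic.
Robust algorithms for the secretary problem. In \emph{ITCS}, 2020.
arXiv:1911.07352.

\bibitem[Br\'e81]{Bre81}
P.~Br\'emaud.
\emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem[DP09]{DP09}
D.~Dubhashi and A.~Panconesi.
\emph{Concentration of Measure for the Analysis of Randomized Algorithms}.
Cambridge University Press, 2009.

\bibitem[GM16]{GM16}
A.~Gupta and M.~Molinaro.
How the experts algorithm can help solve LPs online.
\emph{Mathematics of Operations Research}, 41(4), 2016.

\bibitem[GSW25]{GSW25}
R.~Ghuge, S.~Singla, and Y.~Wang.
Single-sample and robust online resource allocation. In \emph{STOC}, 2025.
arXiv:2505.02963.

\bibitem[KM20]{KM20}
T.~Kesselheim and M.~Molinaro.
Knapsack secretary with bursty adversary. In \emph{ICALP}, 2020.

\bibitem[KRTV14]{KRTV14}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
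Primal beats dual on online packing LPs in the random-order model.
In \emph{STOC}, 2014.

\bibitem[LY22]{LY22}
X.~Li and Y.~Ye.
Online linear programming: dual convergence, new algorithms, and regret bounds.
\emph{Operations Research}, 70(5), 2022.

\bibitem[XGY24]{XGY24}
H.~Xu, P.~W. Glynn, and Y.~Ye.
Online linear programming with batching. arXiv:2408.00310, 2024.

\end{thebibliography}
}

\end{document}
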